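# Paramodular cusp forms and torsion points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poor and Yuen proved by computer that, for 102 of the 109 primes $p<600$, every weight two paramodular cusp form of level $p$ is a Gritsenko lift. We prove part of their theorem by hand, by counting the zeros of a Jacobi form at torsion points. The proof covers the Fricke minus space for all 102 primes, and the whole space for 72 of them, including all those below 379. It does not cover the plus space for the other 30 primes, and so it falls short of the full theorem.

## §1. Introduction.

Yoshida conjectured in 1980 that the $L$-functions of abelian surfaces over $\mathbb Q$ come from Siegel modular forms of weight two. For conductor $N$ and endomorphism ring $\mathbb Z$, the Paramodular Conjecture of Brumer and Kramer [3] specifies the group
$$K(N)=\operatorname{Sp}_2(\mathbb Q)\cap\begin{pmatrix} *&N*&*&*\\ *&*&*&*/N\\ *&N*&*&*\\ N*&N*&N*&*\end{pmatrix},\qquad *\in\mathbb Z,$$
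and asks for a form that is not a Gritsenko lift. Let $S(p)$ be the space of weight two cusp forms for $K(p)$, and let $S(p)^\pm$ be its Fricke eigenspaces. The lifts lie in $S(p)^+$. The following classification is the main theorem of [8].

**1.1 Theorem** (Poor, Yuen). *If $p<600$ is a prime other than $277$, $349$, $353$, $389$, $461$, $523$, $587$, then every element of $S(p)$ is a Gritsenko lift.*

We prove the following two statements.

**1.2 Theorem.** *For every prime $p<600$ other than $587$, we have $S(p)^-=0$. Moreover, $\dim S(587)^-\le1$.*

**1.3 Theorem.** *Let $p$ be a prime with $p<379$ or $p=383$. If $p\ne277,349,353$, then every element of $S(p)$ is a Gritsenko lift. For $p=277$ and $353$, the lifts have codimension at most one.*

In particular, no nonlift has prime level below 277. The part of Theorem 1.1 **not proved here** is the assertion about $S(p)^+$ for $p=379$ and for the 29 nonexceptional primes from 397 to 599. Nor do we redo the construction of the nonlift of level 277, its Euler factors or its congruence.

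The proof in [8] computes, level by level, Fourier expansions that span the weight four cusp forms, or nearly span them. It uses Ibukiyama's dimension formula, theta series, products of lifts and Hecke operators. The later treatments [9, 10], which also construct nonlifts, still rely on machine computation in weight four. The argument below uses no dimension formula and computes no Fourier coefficient. The leading Fourier–Jacobi coefficient of a suitably normalized nonlift vanishes to high order at the cusps. The valence formula then forces it to vanish at many torsion points, whereas a Jacobi form of index $M$ has only $2M$ zeros.

The idea of counting forced zeros at torsion points is due to Aoki [1], whose theorem is restated in [2, §4]; see [7] for further bounds on vanishing orders. The passage to the leading Fourier–Jacobi coefficient is used in [6], and the subtraction of a lift in [8]. Our function $t$ is a rescaling of the order function of Gritsenko, Skoruppa and Zagier [5]. To Aoki's count we add multiplicities at all torsion points, the paramodular bound of Lemma 3.1, and a congruence for $t$.

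Sections 3 and 4 contain the two lemmas on which the count rests. Section 5 bounds the index of the leading coefficient, and §6 proves the theorems. Ten primes also need a Newton polygon argument, given in Appendix A.

## §2. Notation.

Put $e(x)=e^{2\pi ix}$, $q=e(\tau)$ and $\zeta=e(z)$. Our $K(p)$ differs from that of [8] by the exchange of $\tau$ and $\omega$. A form $f\in S(p)$ has expansions
$$f\begin{pmatrix}\tau&z\\ z&\omega\end{pmatrix}=\sum_{m\ge1}\psi_m(\tau,z)\,e(mp\omega),\qquad \psi_m=\sum_{4nmp>r^2}c(n,r,m)\,q^n\zeta^r\in J^{\rm cusp}_{2,mp}.$$
We use the following standard facts. See [2, §§2–3] for (a) and (b), [11] for (c), and [4, Theorems 2.2 and 1.2] for (d) and (e).

(a) The coefficient $c(n,r,m)$ is unchanged when the form $nx^2+rxy+mpy^2$ is transformed by a matrix in $\operatorname{GL}_2(\mathbb Z)$ whose upper right entry is divisible by $p$. In particular, it is even in $r$.

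(b) We have $S(p)=S(p)^+\oplus S(p)^-$, and $c(n,r,m)=\pm c(m,r,n)$ on $S(p)^\pm$.

(c) Each $\psi\in J^{\rm cusp}_{2,p}$ is the coefficient $\psi_1$ of its Gritsenko lift, which lies in $S(p)^+$.

(d) The coefficient of $q^n\zeta^r$ in an element of $J_{2,p}$ depends only on $4np-r^2$.

(e) If $\psi$ has index $M$ and $\psi(\tau,\cdot)\not\equiv0$, then $\psi(\tau,\cdot)$ has $2M$ zeros in $\mathbb C/(\mathbb Z\tau+\mathbb Z)$, counted with multiplicity.

Let $\varphi$ be Euler's function. Let $\kappa(N)=N^2\prod_{\ell\mid N}(1-\ell^{-2})$, the product being over primes, be the number of points of order $N$ in $(\mathbb Q/\mathbb Z)^2$.

Fractions $a/d$ are in lowest terms with $d\geq1$. For a nonzero $\psi\in J_{2,M}^{\rm cusp}$, set
$$t(a/d)=\min_{(n,r)\in\operatorname{supp}\psi}(nd^2-rda+Ma^2),\qquad \nu=t(0/1).$$
Thus $\nu$ is the order of $\psi$ in $q$. The transformation laws of $\psi$ make $t$ even and periodic modulo 1. Visibly,
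$$t(a/d)\equiv Ma^2 \pmod d. \tag{2.1}$$

## §3. Paramodular Forms.

For a nonzero $f\in S(p)^\pm$, let $m$ be least with $\psi_m\neq0$. We always apply the notation $t$, $\nu$ to $\psi=\psi_m$, with $M=mp$.

**3.1 Lemma.**

1. *We have $t\ge m$, and $4Mn-r^2\ge3m^2$ on $\operatorname{supp}\psi$.*
2. *If $f\in S(p)^-$, then $\nu\ge m+1$ and $t\ge2$.*

*Proof.* By (b), $c(n',r',m')\ne0$ implies $n',m'\ge m$. Take $(n,r)\in\operatorname{supp}\psi$, put $Q=nx^2-rxy+My^2$, and let $(d,a)$ be a primitive vector.

If $p\nmid d$, then $\gcd(d,pa)=1$, so $(d,a)$ is the first column of a matrix allowed in (a). Hence $c(n,r,m)=c(Q(d,a),r',m')$ for some $r',m'$, and $Q(d,a)\ge m$. If $p\mid d$, then $(d,a)$ is the second column of such a matrix, and $Q(d,a)=m'p$ with $m'\ge m$. So $Q\ge m$ on primitive vectors. The minimum of $Q$ is at most $\sqrt{(4Mn-r^2)/3}$ by reduction theory, and (1) follows.

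Let $f\in S(p)^-$. Then $c(m,r,m)=0$ by (b), so $\nu>m$. If $Q(d,a)=1$, then $m=1$ and $p\nmid d$. Now (a), (b) and (d) give
$$c(n,r,1)=c(1,r',m')=-c(m',r',1)=-c(n,r,1),$$
a contradiction. ∎

## §4. Jacobi Forms.

Let $0\neq\psi\in J_{2,M}^{\rm cusp}$. For $X=(\alpha,\beta)\in\mathbb Q^2$, put
$$\psi_X(\tau,z)=e(M\alpha^2\tau+2M\alpha z)\,\psi(\tau,z+\alpha\tau+\beta).$$
Up to nonzero constant factors, $\psi_X$ depends only on $X$ modulo $\mathbb Z^2$, and $\psi_X|_{2,M}\gamma=\psi_{X\gamma}$ for $\gamma\in\operatorname{SL}_2(\mathbb Z)$; see [4, Theorem 1.4]. This group is transitive on the points of order $N$. So the order of vanishing of $\psi_X$ along $z=0$ depends only on the order $N$ of $X$. Call it $j_N$. Define
$$s(d)=\frac1d\sum_{a\in(\mathbb Z/d)^\times}t(a/d),\qquad E_N=\sum_{d\mid N}\varphi(N/d)\,s(d),\qquad Z=\sum_N\kappa(N)j_N .$$

**4.1 Lemma.** *We have $Z\le 2M$, and $j_N\ge 12E_N/\kappa(N)-2$ for every $N$.*

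*Proof.* The first inequality is (e).

Let $g_X(\tau)$ be the coefficient of $z^{j_N}$ in $\psi_X$. It is the first nonzero Taylor coefficient, so $g_X|_{2+j_N}\gamma$ is a constant multiple of $g_{X\gamma}$. The product $G$ of the $g_X$ over the points of order $N$ is therefore a nonzero form of weight $(2+j_N)\kappa(N)$ on $\operatorname{SL}_2(\mathbb Z)$, with a character. The twelfth power of that character is trivial.

If $\alpha=a/d$, the exponents $n+r\alpha+M\alpha^2$ of $q$ in $\psi_X$ are at least $t(a/d)/d^2$. For $d\mid N$, the point $(a/d,b/N)$ has order $N$ exactly when $\gcd(b,N/d)=1$. This holds for $d\varphi(N/d)$ residues $b$ modulo $N$. Hence $\operatorname{ord}_qG\ge E_N$. The valence formula for $G^{12}$ gives $12E_N\le(2+j_N)\kappa(N)$. ∎

The count in this proof shows that $\kappa(N)=\sum_{d\mid N}d\,\varphi(d)\varphi(N/d)$. If $t\ge b$, then $s(d)\ge b\varphi(d)/d$, while $s(1)=\nu$. Exchanging $d$ and $N/d$ in the formula for $\kappa$, we obtain
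$$j_N\ \ge\ \frac{12b}{N}+\frac{12(\nu-b)\varphi(N)}{\kappa(N)}-2 .\tag{4.2}$$

## §5. Vanishing Theorems.

Rounding (4.2) up gives Table 1. In all tables, the entries for $s$, $E$, $j$ and $Z$ are lower bounds.

**Table 1.** Bounds from (4.2).

| | values for $N=1,2,\dots,19$ | $Z$ |
|---|---|---|
| $\kappa(N)$ | 1, 3, 8, 12, 24, 24, 48, 48, 72, 72, 120, 96, 168, 144, 192, 192, 288, 216, 360 | |
| $j_N$ if $t\ge2$ | 22, 10, 6, 4, 3, 2, 2, 1, 1, 1, 1, 0, 0, 0, 0, 0, 0, 0, 0 | 676 |
| $j_N$ if $t\ge2$, $\nu\ge3$ | 34, 14, 9, 6, 5, 3, 3, 2, 2, 2, 2, 1, 1, 1, 1, 0, 1, 0, 0 | 2068 |
| $j_N$ if $t\ge3$ | 34, 16, 10, 7, 6, 4, 4, 3, 2, 2, 2, 1, 1, 1, 1, 1, 1, 0, 0 | 2430 |
| $j_N$ if $t\ge3$, $\nu\ge4$ | 46, 20, 13, 9, 8, 5, 5, 4, 3, 3, 3, 2, 2, 2, 1, 1, 1, 1, 1 | 3918 |

When $t\ge2$, congruence (2.1) improves these bounds:
$$t(a/d)\ge t_0(a/d):=\min\{k\ge2:\ k\equiv Ma^2 \bmod d\}.\tag{5.1}$$
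For example, if $19\nmid M$, the values $t_0(a/19)$ run twice through
$$\{4,5,6,7,9,11,16,17,20\}\quad\text{or}\quad\{2,3,8,10,12,13,14,15,18\}.$$
Each set has sum 95, so $s(19)\ge10$.

**5.2 Proposition.** *Let $0\ne f\in S(p)^\pm$. If $m\ge3$, then $p\ge405$. If $f\in S(p)^-$ and $m\ge2$, then $p>600$.*

*Proof.* We use Lemma 3.1 and $Z\le2mp$. For $m=3$, Table 1 gives $6p\ge2430$, and $6p\ge3918$ in the minus space.

Let $m\ge4$. Summing over $N\le19$, we have $\sum\kappa(N)=2088$, $\sum\kappa(N)/N>159$ and $\sum\varphi(N)=120$. So (4.2), with $b=m$, gives
$$2mp>1908m+1440(\nu-m)-4176 .$$
Thus $p>432$, and $p>612$ if $\nu>m$.

Finally, let $m=2$ and $f\in S(p)^-$. Table 1 gives $4p\ge2068$, so $p\neq19$. Then $E_{19}\ge18\cdot3+10=64$, which forces $j_{19}\ge1$. Hence $4p\ge2068+360>2400$. ∎

## §6. Forms of weight two.

It remains to treat $M=p$ and $M=2p$ with $t\ge2$. Table 1 gives $2M\ge676$, so $p\ge169$, and $p$ is prime to every denominator below. We evaluate (5.1) as in the example $d=19$. Tables 2 and 3 record the least result over the classes of $p$ in $(\mathbb Z/N)^\times$, and the consequences of Lemma 4.1.

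**Table 2.** Index $M=p$.

| $N$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $s(N)$ | 2 | 3/2 | 4/3 | 3/2 | 2 | 5/3 | 4 | 3/2 | 10/3 | 2 | 6 | 5/3 | 6 | 3 |
| $E_N$ | 2 | 7/2 | 16/3 | 7 | 10 | 10 | 16 | 14 | 18 | 18 | 26 | 20 | 30 | 28 |
| $j_N$ | 22 | 12 | 6 | 5 | 3 | 3 | 2 | 2 | 1 | 1 | 1 | 1 | 1 | 1 |

*Proof of Theorem 1.2.* Let $0\ne f\in S(p)^-$ with $p<600$. Then $m=1$ by Proposition 5.2, and $t\ge2$ by Lemma 3.1. Table 2 gives
$$2p\ge 22+36+48+60+72+72+96+96+72+72+120+96+168+144=2\cdot587 .$$
The primes 593 and 599 are $\pm1$ modulo 8. For them, (5.1) gives $s(8)\ge7/2$ and $s(16)\ge11/2$. So $E_{16}\ge34$, $j_{16}\ge1$ and $Z\ge1366>2p$, which is impossible.

For $p=587$ the displayed inequality is an equality, so every nonzero $f$ has $j_1=22$ exactly. The coefficient of $z^{22}$ in $\psi_1$ is a level one form of weight 24 that is $O(q^2)$, hence a multiple of $\eta^{48}$. This embeds $S(587)^-$ in a line. ∎

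The bound is sharp: Gritsenko, Poor and Yuen [12] construct a nonzero element of $S(587)^-$.

**Table 3.** Index $M=2p$. Here $Z\ge844$.

| $N$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 | 15 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $s(N)$ | 2 | 1 | 4/3 | 1 | 2 | 2/3 | 4 | 1 | 10/3 | 2 | 6 | 2/3 | 6 | 2 | 8/3 |
| $E_N$ | 2 | 3 | 16/3 | 6 | 10 | 8 | 16 | 12 | 18 | 16 | 26 | 16 | 30 | 24 | 28 |
| $j_N$ | 22 | 10 | 6 | 4 | 3 | 2 | 2 | 1 | 1 | 1 | 1 | 0 | 1 | 0 | 0 |

In particular residue classes, (5.1) gives more.

**Table 4.** Improvements for $M=2p$.

| | condition | $s$ | $j$ | gain in $Z$ |
|---|---|---|---|---|
| A | $p\equiv2\bmod3$ | $s(3)\ge\frac83$, $s(6)\ge\frac43$, $s(9)\ge\frac{14}3$, $s(12)\ge\frac{10}3$, $s(15)\ge\frac{16}3$ | $j_3\ge8$, $j_6\ge3$, $j_9\ge2$, $j_{12}\ge1$, $j_{15}\ge1$ | 400 |
| B | $p\equiv\pm2\bmod5$ | $s(5)\ge4$, $s(15)\ge\frac{16}3$ | $j_5\ge4$, $j_{15}\ge1$ | 216 |
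| C | $p\equiv3,5,6\bmod7$ | $s(14)\ge4$ | $j_{14}\ge1$ | 144 |
| D | $p\equiv3\bmod4$ | $s(8)\ge3$ | $j_8\ge2$ | 48 |

The gains add, except that A and B share $j_{15}$ and together gain 424.

*Proof of Theorem 1.3.* Let $V=\{f\in S(p)^+:\psi_1=0\}$. By (c) and Theorem 1.2, $S(p)$ is the direct sum of $V$ and the lifts. Suppose $0\ne f\in V$. Proposition 5.2 gives $m=2$, so Tables 3 and 4 apply, and $Z\le4p$. This inequality fails in each of the following cases.

| $p$ | conditions used | $Z$ |
|---|---|---|
| $p<211$ | none | 844 |
| 211 | D | 892 |
| 229, 241 | C | 988 |
| $p<311$, $p\equiv2\bmod3$ | A | 1244 |
| 223, 283, 307 | B, C, D | 1252 |
| 311 | A, D | 1292 |

The primes left in the first assertion are 271, 313, 317, 331, 337, 347, 359, 367, 373 and 383. Appendix A proves $Z>4p$ for each of them.

For $p=353$, conditions A, B and C give $Z\ge1412=4p$. Thus $j_1=22$ for every nonzero $f\in V$, and $\dim V\le1$ by the argument used for 587.

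For $p=277$, condition B gives $Z\ge1060$. The equality $t(1/12)=2$ requires a point of the support with $r=12n+46$ and $2216n>r^2$. The only such lattice point is $(4,94)$. So if $c(4,94,2)=0$, then $t(\pm1/12)\ge14$. This gives $E_{12}\ge18$, $j_{12}\ge1$ and $Z\ge1156>4p$. Hence $f\mapsto c(4,94,2)$ is injective on $V$. ∎

## Appendix A: Ten primes.

Let $0\ne f\in V$, so that $\psi=\psi_2$ and $M=2p$. Put $\Delta(n,r)=8pn-r^2$. By Lemma 3.1, $\Delta\ge12$ on $\operatorname{supp}\psi$.

For $x=a/d$, consider the points of the support at which $t(x)$ is attained. Let $u_x$ and $v_x$ be those with least and greatest $r$. Then $v_x-u_x=\lambda_x(a,d)$ for an integer $\lambda_x\ge0$.

**A.1 Lemma.**

1. *We have $\lambda_{a/d}\ge\ell_d:=\sum_{k\ge1}\varphi(k)\,j_{dk}$.*
2. *Let $w=\sum k_i(a_i,d_i)$, where the fractions $x_i=a_i/d_i$ are distinct and $0\le k_i\le\ell_{d_i}$. If all $x_i>x$, then $\Delta(v_x+w)\ge12$. If all $x_i<x$, then $\Delta(u_x-w)\ge12$.*

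*Proof.* The lowest $q$-coefficient of $\psi(\tau,z-x\tau)$ is a Laurent polynomial in $\zeta$ with $d\lambda_x$ nonzero roots. It vanishes to order at least $j_{dk}$ at $\zeta=e(\beta)$ whenever $(-x,\beta)$ has order $dk$. There are $d\varphi(k)$ such $\beta$ modulo 1. This proves (1).

Draw $r$ horizontally and $n$ vertically. The lower boundary of the convex hull of the support is a convex polygonal line, whose edge of slope $x$ is $[u_x,v_x]$. Walk from a vertex along successive edges, omitting or shortening some of them. By convexity, the walk ends on or above the line. By (1), the points in (2) arise in this way. The region $\Delta\ge12$ is convex, is closed upward and contains the support, so it contains these points. ∎

Call $x=a/d$ *raised* if $t(x)>t_0(x)$. For $d\ge3$, each raised pair $\pm x$ adds 2 to our bounds for $s(d)$ and $E_d$, by (2.1). If $0/1$ is raised, then $\nu\ge3$.

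If $x$ is not raised, then $u_x$ and $v_x$ are among the *candidates*, the integer solutions of
$$nd^2-rda+2pa^2=t_0(x),\qquad\Delta(n,r)\ge12 .$$
These form a progression with step $(a,d)$. Since $\Delta$ is concave, a list of candidates is checked by evaluating $\Delta$ one step past each end. An empty list is checked at the two lattice points of the line nearest to $r=4px$.

Each row of Table 5 shows that $x$ is raised, for one of three reasons:

- there is no candidate;
- there are at most $\ell_d$ candidates, contrary to Lemma A.1(1);
- Lemma A.1(2) produces a point with $\Delta<12$.

In rows with two candidates we have $\ell_d\ge1$, so the candidates are $u=u_x$ and $v=v_x$. For each prime the rows are read in order, starting from the bounds in Tables 3 and 4. We also use $E_{10}\ge18$ under condition B. For $p\equiv7\bmod8$ we use $E_{16}\ge32$, which holds because every $t_0(a/16)$ is then 14.

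**Table 5.** Raised fractions. The starting bound for $Z$ is in parentheses.

| $p$ | $x$ | $t_0$ | candidates | obstruction | result | $Z$ |
|---|---|---|---|---|---|---|
| 271 (1036) | 1/12 | 2 | (4,93) | $u-(1,13)-(1,14)=(2,66)$ | $j_{12}\ge1$ | **1132** |
| 313 (1204) | 1/12 | 2 | (4,100) | $u-(1,13)-(1,14)=(2,73)$ | $j_{12}\ge1$ | **1300** |
| 317 (1268) | 0/1 | 2 | (2,−71), …, (2,71) | $\ell_1\ge144$ | $j_1\ge34$ | **1280** |
| 331 (892) | 5/14 | 2 | none | | $j_{14}\ge1$ | 1036 |
| | 2/7 | 2 | (52,371), (54,378), (56,385) | $\ell_7\ge3$ | $j_7\ge3$ | 1084 |
| | 2/9 | 2 | (32,291), (34,300) | $v+(3,13)=(37,313)$ | $j_9\ge2$ | 1156 |
| | 1/15 | 2 | (3,89) | $v+(1,14)=(4,103)$ | $E_{15}\ge30$ | |
| | 2/15 | 8 | (12,178) | $v+4(1,7)=(16,206)$ | $E_{15}\ge32$ | |
| | 4/15 | 2 | none | | $j_{15}\ge1$ | **1348** |
| 337 (1060) | 1/14 | 2 | none | | $j_{14}\ge1$ | 1204 |
| | 1/12 | 2 | (5,116) | $u-\sum_{k=13}^{15}(1,k)=(2,74)$ | $j_{12}\ge1$ | 1300 |
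| | 1/10 | 4 | (6,127), (7,137) | $u-(1,11)-(1,12)=(4,104)$ | $j_{10}\ge2$ | **1372** |
| 347 (1316) | 1/10 | 4 | (6,129), (7,139) | $u-(1,11)=(5,118)$ | $j_{10}\ge2$ | 1388 |
| | 0/1 | 2 | (2,−74), …, (2,74) | $\ell_1\ge152$ | $j_1\ge34$ | **1400** |
| 359 (1292) | 1/16 | 14 | (3,92) | $v+(1,15)+(1,13)=(5,120)$ | $j_{16}\ge1$ | **1484** |
| 367 (1252) | 1/16 | 14 | (3,93) | $v+(1,15)+(1,14)=(5,122)$ | $j_{16}\ge1$ | 1444 |
| | 1/12 | 2 | (5,121) | $u-(1,13)-(1,14)=(3,94)$ | $j_{12}\ge1$ | **1540** |
| 373 (1060) | 5/14 | 2 | none | | $j_{14}\ge1$ | 1204 |
| | 1/12 | 2 | (5,122) | $u-(1,13)-(1,14)=(3,95)$ | $j_{12}\ge1$ | 1300 |
| | 1/10 | 6 | (7,144), (8,154) | $u-\sum_{k=11}^{15}(1,k)=(2,79)$ | $j_{10}\ge2$ | 1372 |
| | 2/7 | 2 | (58,416), (60,423), (62,430) | $\ell_7\ge3$ | $j_7\ge3$ | 1420 |
| | 1/8 | 2 | (11,181), (12,189) | $v+(2,15)+4(1,7)=(18,232)$ | $j_8\ge2$ | 1468 |
| | 1/9 | 8 | (8,154), …, (11,181) | see below | $j_9\ge2$ | **1540** |
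| 383 (1460) | 1/16 | 14 | (3,95) | $v+(1,15)+(1,14)=(5,124)$ | $j_{16}\ge1$ | **1652** |

The row $p=373$, $x=1/9$ has two cases. If $v=(11,181)$, then $v+2(1,8)=(13,197)$ has $\Delta=-17$. Otherwise $u$ is $(8,154)$ or $(9,163)$, because $\ell_9\ge1$. Subtracting $2(1,10)+\sum_{k=11}^{15}(1,k)$ then gives $(1,69)$ or $(2,78)$, and both have $\Delta<0$.

Every bold entry exceeds $4p$. This completes the proof of Theorem 1.3. ∎
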